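\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sph}{\mathbb S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Int}{int}

\title[Translated points without energy bounds]{Translated points and leaf-wise intersections without energy bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Floer theory produces translated points of all contactomorphisms isotopic to the identity when a Liouville filling has non-zero symplectic homology. On the standard sphere this homology vanishes, and Cant showed that Sandon's conjecture on translated points fails for the round contact form. We prove that the conjecture holds on the standard sphere $S^{2N-1}$, $N\geq 3$, for other contact forms, arbitrarily $C^\infty$-close to the round one: every contactomorphism has infinitely many translated points. This follows from a theorem on Moser's problem. We construct strictly convex domains in $\R^{2N}$ such that every symplectomorphism either displaces the interior or has infinitely many leaf-wise intersections on the boundary. No smallness, symmetry or non-degeneracy is required of the map. For the same Reeb flows, any two Legendrian submanifolds, however small, are joined by infinitely many chords. The proof combines the Anosov--Katok method with a volume argument and uses no holomorphic curves.
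\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation from contact Floer theory}
Let $(M,\ker\alpha)$ be a closed contact manifold and let $\phi$ be a contactomorphism with $\phi^*\alpha=e^{\kappa}\alpha$. A point $x$ is a \emph{translated point} of $\phi$ if $\kappa(x)=0$ and $\phi(x)$ lies on the Reeb orbit of $x$. Sandon \cite{San} conjectured that if $\phi$ is contact isotopic to the identity, then the number of its translated points is at least the minimal number of critical points of a function on $M$.

Translated points are the generators of several Floer theories. Albers and Merry \cite{AM} proved that they exist whenever $M$ has a Liouville filling with non-zero Rabinowitz Floer homology. Djordjevi\'c, Uljarevi\'c and Zhang \cite{DUZ,DUZ2}, building on \cite{MU}, obtained them from contact spectral invariants, under a non-vanishing hypothesis on symplectic homology which also makes $M$ orderable. Without such a hypothesis one has existence for maps of small energy \cite{She}, and this restriction is needed. Cant \cite{Cant} found contactomorphisms of the round sphere without translated points, and Hedicke and Shelukhin \cite{HS} found such maps on other non-orderable manifolds. These results have suggested a close link between the existence of translated points and orderability \cite{HS,MS}.

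Translated points are a special case of an older notion. Let $\Sigma\subset\R^{2N}$ be a hypersurface and $\psi$ a symplectic map. A point $x\in\Sigma$ is a \emph{leaf-wise intersection} of $\psi$ if $\psi(x)$ lies on the characteristic of $\Sigma$ through $x$. For star-shaped $\Sigma$, such points exist if $\psi$ is $C^1$-close to the identity, by Moser \cite{Moser}, or is small in Hofer's norm \cite{Hofer,AF}, or if both $\Sigma$ and $\psi$ are centrally symmetric \cite{EH}.

In this paper we show that the Reeb dynamics alone can force translated points and leaf-wise intersections, for all maps at once, in a situation where symplectic homology vanishes.

\subsection{Construction of a class of hypersurfaces}\label{sec-class}
Throughout, $N=n+1\geq3$. On $\C^N$ let $\lambda=\frac12\sum(x_jdy_j-y_jdx_j)$ and $\omega=d\lambda$. Let $\cH$ be the space of smooth positive functions on $\C^N\setminus0$ that are homogeneous of degree two, with the $C^\infty$-topology on the unit sphere $\Sph$. A function $H\in\cH$ defines the star-shaped hypersurface $\Sigma_H=\{H=1\}$, which bounds a compact domain $D_H$. Its Hamiltonian flow $\phi_H^t$, with $\iota_{X_H}\omega=-dH$, restricts to the Reeb flow of $\alpha_H=\lambda|_{\Sigma_H}$. Under radial projection $z\mapsto[z]\in\Sph$, the forms $\alpha_H$ are exactly the positive contact forms of the standard contact structure.

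Let $\cG$ be the group of diffeomorphisms of $\C^N\setminus0$ preserving $\lambda$; they commute with dilations. For $v\in\R_{>0}^N$ and $\theta\in\R^N$ put
\[
Q_v(z)=\pi\sum v_j|z_j|^2,\qquad \rho_\theta(z)=(e^{2\pi i\theta_j}z_j)_{j},
\]
so that $\phi_{Q_v}^t=\rho_{tv}$. We call the functions $Q_v\circ h^{-1}$, $h\in\cG$, \emph{models}, and set
\[
\cA=\text{the closure in $\cH$ of the set of models}.
\]
This is a Baire space. It contains all positive definite quadratic forms.

\begin{remark}
Taking limits of conjugated periodic flows is the method of Anosov and Katok \cite{AK}. Katok \cite{Katok} used it to perturb ellipsoids into ergodic hypersurfaces, and its Baire category form is due to Fathi and Herman \cite{FH}. The use of Lagrangian discs in Lemma \ref{lem-spread} follows an idea of Le Roux and Seyfaddini \cite{LRS}. Our task is to make one conjugation work for a whole compact family of maps $\psi$, although $\psi(\Sigma)$ may meet $\Sigma$ in an arbitrarily degenerate way. This is done in Section \ref{sec-gates}.
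\end{remark}

\section{Main results and applications}\label{sec-main}

If $\psi$ is a symplectic embedding of a neighbourhood of $\Sigma_H$ into $\C^N$, we write $D_\psi$ for the compact domain bounded by $\psi(\Sigma_H)$. For a symplectomorphism of $\C^N$ it is $\psi(D_H)$.

\begin{theorem}[Leaf-wise intersections]\label{thm-main}
Let $N\geq3$. Every $H$ in a residual subset of $\cA$ has the following property. If $\psi$ is a smooth symplectic embedding of a neighbourhood of $\Sigma_H$ into $\C^N$ and
\[
\Int D_\psi\cap\Int D_H\neq\emptyset,
\]
then $\psi$ has infinitely many leaf-wise intersections on $\Sigma_H$. In particular, every ellipsoid is a $C^\infty$-limit of strictly convex hypersurfaces with this property.
\end{theorem}

The hypersurface is chosen first and then works for every $\psi$. The hypothesis excludes only those maps for which the two domains are disjoint or merely touch. Our main application is the following.

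\begin{cor}[Sandon's conjecture on the sphere]\label{cor-sandon}
For $N\geq3$, the standard contact sphere $S^{2N-1}$ has contact forms, arbitrarily $C^\infty$-close to the round one, for which every co-orientation preserving contactomorphism has infinitely many translated points.
\end{cor}

\begin{proof}
Take $H$ as in Theorem \ref{thm-main}. If $\phi^*\alpha_H=e^\kappa\alpha_H$, then $\phi$ lifts to $\psi\in\cG$ with $\psi(x)=e^{-\kappa(x)/2}\phi(x)$ on $\Sigma_H$. The leaf-wise intersections of $\psi$ are the translated points of $\phi$, and the origin is interior to both $D_\psi$ and $D_H$.
\end{proof}

Mohnke \cite{Mohnke} proved that every closed Legendrian in the standard sphere has a Reeb chord. Two different Legendrians need not be joined by a chord, as small unknots in the round sphere show. For our forms they always are.

\begin{theorem}[Chords]\label{thm-chords}
Let $N\geq3$. Every $H$ in a residual subset of $\cA$ has the following property. For any two non-empty Legendrian submanifolds $\Lambda,\Lambda'\subset\Sigma_H$, not necessarily closed, infinitely many points of $\Lambda$ have forward Reeb orbits meeting $\Lambda'$.
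\end{theorem}

The two theorems hold simultaneously on a residual set. We close this section with some comments on their scope.

\medskip
(a) Some dynamical hypothesis is unavoidable. By Proposition \ref{prop-example}, the conclusion of Corollary \ref{cor-sandon} forces the Reeb flow to be topologically transitive. It therefore fails for every model, and so on a dense subset of $\cA$.

\medskip
(b) The sphere is non-orderable \cite{EKP} and the ball has zero symplectic homology. Hence the validity of Sandon's conjecture for one contact form implies neither orderability nor the non-vanishing hypothesis of \cite{DUZ}. We do not decide whether orderability is equivalent to the existence of translated points for \emph{all} contact forms.

\medskip
(c) We do not treat $S^3$. The assumption $N\geq3$ is used for simple connectivity in Lemma \ref{lem-spread} and for a dimension count in Lemma \ref{lem-avoid}.

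\section{A computational example}\label{sec-example}

The following argument is essentially that of \cite{Cant}. It applies to all ellipsoids, since their flows have non-constant first integrals.

\begin{prop}\label{prop-example}
Suppose that there are non-empty open sets $U,U'\subset\Sigma_H$ such that no Reeb orbit meets both. Then some contactomorphism of $\Sigma_H$, contact isotopic to the identity, has no translated point.
\end{prop}

\begin{proof}
For $|s|<1$ consider the automorphism of the unit ball
\[
f_s(z_1,z')=\Big(\frac{z_1+s}{1+sz_1},\ \frac{\sqrt{1-s^2}\,z'}{1+sz_1}\Big).
\]
It multiplies the round contact form by $(1-s^2)/|1+sz_1|^2$, and $f_s^{-1}=f_{-s}$. Identify $\Sigma_H$ with $\Sph$, and choose an automorphism $q$ of the ball with $q(-e_1)\in U$ and $q(e_1)\in U'$. Put $\phi=qf_sq^{-1}$. As $s\to1$, the ratio $\phi^*\alpha_H/\alpha_H$ tends to zero uniformly outside $U$, and $(\phi^{-1})^*\alpha_H/\alpha_H$ tends to zero uniformly outside $U'$. For $s$ near $1$, a translated point $x$ would thus have $x\in U$ and $\phi(x)\in U'$, which is impossible.
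\end{proof}

\section{Periodic models and their perturbations}\label{sec-models}

\subsection{The orbit space}
A model $H=Q_v\circ h^{-1}$ is \emph{periodic} if, for some $T>0$, the coordinates of $Tv$ are pairwise coprime integers. By the prime number theorem, the vectors proportional to $N$ distinct primes are dense in $\R^N_{>0}$. So periodic models are dense in $\cA$.

The flow of a periodic model is an action of $\R/T\Z$ on $\Sigma_H$. It is free outside the union $E$ of the $N$ circles in which the images under $h$ of the complex coordinate axes meet $\Sigma_H$. The quotient
\[
p:\Sigma_H\setminus E\longrightarrow B
\]
is a connected $2n$-manifold with a symplectic form $\omega_B$ such that $p^*\omega_B=\omega$. We extend $p$ to the cone over $\Sigma_H\setminus E$ so that it is invariant under dilations. We will use two standard facts.

\medskip
\noindent(L) Every compactly supported Hamiltonian diffeomorphism of $B$ is induced by an element of $\cG$ preserving $H$. Indeed, pull the Hamiltonian back to $\Sigma_H$ and extend it homogeneously.

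\medskip
\noindent(G) Finitely many germs of symplectomorphisms of $B$, at distinct points and with distinct images, are realized by one compactly supported Hamiltonian diffeomorphism. Indeed, one first moves the points, then adjusts the derivatives using the connectedness of ${\rm Sp}(2n)$, and finally joins each germ to its derivative by rescaling.

\medskip
We write $\mu=\lambda\wedge\omega^n$, and $\vol(V)=\int_V\mu$ for $V\subset\Sigma_H$. Thus $\vol(\Sigma_H)=\int_{D_H}\omega^N$.

\subsection{Spreading the orbits}

\begin{lemma}\label{lem-spread}
Let $H$ be a periodic model, let $O_1,\dots,O_l\subset\C^N\setminus0$ be non-empty open cones, and let $\delta>0$. Arbitrarily close to $H$ there is a periodic model $H'$ with an invariant open set $\Omega\subset\Sigma_{H'}$ such that:
\begin{enumerate}
\item $\Omega$ is connected and simply connected, and its closure misses the $N$ exceptional circles;
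\item $\vol(\Sigma_{H'}\setminus\Omega)<\delta$;
\item every orbit in $\Omega$ meets every $O_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
After a conjugation we may assume $H=Q_v$. For $0<\epsilon<1/2$ let
\[
C=\Big\{z:\ |z_j|<(1-\epsilon)\textstyle\sum_k|z_k|\ \text{ for all }j\Big\}.
\]
This cone meets each ellipsoid $\Sigma_{Q_{v'}}$ in the complement of disjoint closed tubular neighbourhoods of the $N$ coordinate circles. The circles have codimension at least four, so the complement is connected and simply connected. Fix $\epsilon$ so that the neighbourhoods have total volume less than $\delta$ for all $v'$ near $v$.

Let $P=\overline C\cap\Sigma_H\cap\R^N_{\geq0}$. It lies in the Legendrian sphere $\Sigma_H\cap\R^N$, and central projection identifies it with a convex polytope. The map $p$ is injective on $P$, because the flow preserves each $|z_j|$. So $p$ embeds a neighbourhood of $P$ in the Legendrian sphere as a Lagrangian submanifold of $B$.

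Every point of $P$ has at least two non-zero coordinates. Therefore, for generic $\theta_1,\dots,\theta_l$, the sets $P_i=p(\rho_{\theta_i}P)$ are pairwise disjoint. A vector field on a Lagrangian submanifold extends to a Hamiltonian vector field. Hence $P_i$ can be contracted into any neighbourhood of one of its points by a Hamiltonian isotopy supported near $P_i$. By (G) and (L), there is $h\in\cG$ preserving $H$ whose induced map sends each $P_i$ into $p(O_i\cap\Sigma_H\setminus E)$.

Every orbit of the torus action $\rho$ in $\overline C\cap\Sigma_H$ meets each $\rho_{\theta_i}P$, and $h$ commutes with the flow of $H$. So the image under $h$ of such a torus orbit meets each $O_i$. Choose $v''$ near $v$ with rationally independent coordinates. For every $z\in\overline C\cap\Sigma_H$, the curve $t\mapsto h(\rho_{tv''}z)$ then meets each $O_i$. By compactness finitely many times $t$ suffice, so the same holds for all $v'$ near $v''$. Choose such a $v'$ for which $H'=Q_{v'}\circ h^{-1}$ is periodic, and put $\Omega=h(C)\cap\Sigma_{H'}$. As $v'\to v$ we have $H'\to Q_v\circ h^{-1}=H$.
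\end{proof}

\subsection{Prescribing a long-time map}

\begin{dfn}
A \emph{chart pair} consists of two Darboux charts $(a,b):U\to\R^n\times\R^n$ and $(a',b'):U'\to\R^n\times\R^n$ of $B$ with $U\cap U'=\emptyset$. A \emph{disc pair} in it consists of two compact Lagrangian discs
\[
W=\{a=a_0,\ |b-b_0|\leq r\}\subset U,\qquad W'=\{a'=a_0',\ |b'-b_0'|\leq r\}\subset U'.
\]
For $\eta\geq0$ we define on $\{|b-b_0|<r,\ |b'-b_0'|<r\}\subset U\times U'$ the submersion
\[
G_\eta=\big(a-a_0+\eta(b'-b_0'),\ \ a'-a_0'-\eta(b-b_0)\big).
\]
A finite family of disc pairs is \emph{disjoint} if all of its discs are pairwise disjoint.
\end{dfn}

Note that $G_0^{-1}(0)=\Int W\times\Int W'$.

\begin{lemma}\label{lem-force}
Let $H$ be a periodic model with a disjoint family of disc pairs. For every small $\eta>0$ there are $\sigma\in\cG$ preserving $H$, and models $H_k\to H$, such that:
\begin{enumerate}
\item for each disc pair, $G_\eta^{-1}(0)$ is an open subset of the graph of the map $\bar\sigma:B\to B$ induced by $\sigma$;
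\item $\phi_{H_k}^{kT}=\sigma$ for all $k\geq 1$.
\end{enumerate}
Consequently $\phi_{H_k}^{kT+t}\to\sigma\circ\phi_H^t$ in $C^\infty$ on compact sets in space and time.
\end{lemma}

\begin{proof}
Again assume $H=Q_v$. Fix $\theta\in\R^N_{>0}$ such that $\rho_\theta$ induces a non-trivial map $\bar\rho$ of $B$. Choose one point $y_i$ for each disc pair, so that all the points $y_i$ and $\bar\rho(y_i)$ are distinct. Centre the coordinates of each pair at the centres of its discs. By (G), there is a compactly supported Hamiltonian diffeomorphism $f$, taking $y_i$ and $\bar\rho(y_i)$ to the centres of $W_i$ and $W_i'$, such that near the centre of $W_i$ the map $f\bar\rho f^{-1}$ is
\[
(a,b)\mapsto(a',b')=(b,-a).
\]
Cut off the Hamiltonians $a\cdot b$ and $a'\cdot b'$ in disjoint neighbourhoods of the discs, and flow for a suitable time. For small $\eta$ this gives a Hamiltonian diffeomorphism $s$ which, at every disc, equals $(a,b)\mapsto(\sqrt\eta\,a,\,b/\sqrt\eta)$ on the box $\{|a|,|b|\leq\sqrt\eta\,r\}$. On $\{|a|\leq\eta r,\ |b|\leq r\}$ the map $(sf)\bar\rho(sf)^{-1}$ is then
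\[
(a,b)\mapsto(a',b')=(\eta b,\,-a/\eta),
\]
whose graph is given by $G_\eta=0$.

Let $h\in\cG$ be the lift of $sf$ given by (L). Put $\sigma=h\rho_\theta h^{-1}$ and $H_k=Q_{v+\theta/kT}\circ h^{-1}$. Then $H_k\to H$, and (2) holds because $Tv\in\Z^N$.
\end{proof}

\section{Gates}\label{sec-gates}

In this section $\psi$ is a symplectic embedding of class $C^{2N}$ of a neighbourhood of $\Sigma=\Sigma_H$ into $\C^N$. We work with finite smoothness because we will need compact families of maps. Write $D=D_H$, put $H(0)=0$, and define
\[
g=H\circ\psi-1:\ \Sigma\to\R .
\]
Since $\Sigma$ is simply connected, $\psi^*\lambda=\lambda+dS$ on $\Sigma$ for a function $S$ of class $C^{2N}$.

\subsection{Crossing maps}
We say that $\psi$ \emph{crosses} $\Sigma$ if each of $\Sigma$ and $\psi(\Sigma)$ meets both components of the complement of the other. This is a $C^1$-open condition on $(H,\psi)$.

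\begin{lemma}\label{lem-cross}
The map $\psi:\Sigma\to\partial D_\psi$ preserves orientation, and $D_\psi$ has the same volume as $D$. If their interiors meet, then either $\psi(\Sigma)=\Sigma$ or $\psi$ crosses $\Sigma$.
\end{lemma}

\begin{proof}
We have $\psi^*\mu=\mu+dS\wedge\omega^n$ on $\Sigma$, so $\int_\Sigma\psi^*\mu=\vol(\Sigma)>0$. Stokes' theorem gives the first assertion. If the interiors meet and $\psi$ does not cross $\Sigma$, then by connectedness one of the two domains contains the other. They have equal volume, so they coincide.
\end{proof}

From now on $H$ is a periodic model, and $j=(p,\,p\circ\psi)$, regarded as a map from an open subset of $\Sigma$ to $B\times B$. For a chart pair put
\[
F=(a\circ p,\ a'\circ p\circ\psi):\ j^{-1}(U\times U')\to\R^{2n}.
\]
Since $\dim\Sigma=2n+1$, the fibres of $F$ are curves wherever $F$ is a submersion.

\begin{dfn}
A \emph{gate} for $\psi$ in a chart pair is a compact embedded arc $c$ in a fibre of $F$, such that $F$ is a submersion along $c$ and $g$ is positive at one end of $c$ and negative at the other. A disc pair in this chart pair \emph{serves} $\psi$ if there is a gate $c$ with $j(c)\subset\Int W\times\Int W'$.
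\end{dfn}

By the implicit function theorem, gates persist under small changes of $\psi$ and of the fibre. In particular, serving is an open condition on $(\psi,a_0,a_0')$.

We will use the following observation repeatedly. A hyperplane and its characteristic line determine each other. Hence, at a point $x$ with $g(x)=0$,
\begin{equation}\label{eq-tangent}
dg(x)=0\ \Longleftrightarrow\ d\psi(X_H(x))\in\R X_H(\psi(x)).
\end{equation}
In that case $dj(X_H(x))=0$, if $j$ is defined at $x$.

\subsection{Existence of gates}
We need two elementary lemmas.

\begin{lemma}\label{lem-linear}
Let $(V,\omega)$ and $(V',\omega')$ be symplectic vector spaces, and let $L\subset V\oplus V'$ be Lagrangian for $-\omega\oplus\omega'$. Then there are Lagrangian subspaces $\ell\subset V$ and $\ell'\subset V'$ with $L\cap(\ell\oplus\ell')=0$.
\end{lemma}

\begin{proof}
Choose $\ell$ meeting the isotropic subspace $L\cap V$ only in $0$. The subspace $\{v':(v,v')\in L\text{ for some }v\in\ell\}$ is isotropic. Choose $\ell'$ meeting it only in $0$.
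\end{proof}

\begin{lemma}\label{lem-stokes}
Let $V$ be any open subset of a closed oriented $(m+1)$-manifold. If $C^2$ functions $u_i,u_i'$ satisfy $u_i=u_i'$ on $\partial V$, then
\[
\int_Vdu_0\wedge\dots\wedge du_m=\int_Vdu_0'\wedge\dots\wedge du_m'.
\]
\end{lemma}

\begin{proof}
Change one function at a time. The function $1_V(u_i-u_i')$ is Lipschitz, with differential $1_V\,d(u_i-u_i')$ almost everywhere. The product of this differential with a closed form has integral zero.
\end{proof}

\begin{prop}\label{prop-gate}
Let $H$ be a periodic model. Let $\Omega\subset\Sigma$ be open, invariant, connected and simply connected, with $\overline\Omega\cap E=\emptyset$ and $\vol(\Sigma\setminus\Omega)<\delta$. Suppose that, for some constant $C_0$:
\begin{enumerate}
\item[(i)] every orbit in $\Omega$ contains a point where $g\neq0$, and a point outside $D_\psi$;
\item[(ii)] $|\psi^*\mu/\mu|\leq C_0$ on $\Sigma$;
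\item[(iii)] $(C_0+3)\delta<\int_{D\cap D_\psi}\omega^N<\vol(\Sigma)-(C_0+3)\delta$.
\end{enumerate}
Then $\psi$ has a gate.
\end{prop}

\begin{proof}
Suppose that there is no gate. Let $L_x$ be the orbit of $x$, and let
\[
Y=\{x\in\Sigma:\ \psi(x)\in L_x\}.
\]
This set is closed, because the flow is periodic. We will show that, apart from orbits outside $\Omega$, it separates $\{g<0\}$ from $\{g>0\}$. This will force the volume of $D\cap D_\psi$ to be close to an integer multiple of the volume of $D$, contradicting (iii).

\medskip
\noindent\emph{Step 1. If $g(x)=0$ and $x\notin Y$, then $dg(x)=0$.}

Otherwise $\Gamma=\{g=0\}$ is a $2n$-dimensional submanifold near $x$. Moving $x$ in $\Gamma$, we may assume that $x,\psi(x)\notin E$. By \eqref{eq-tangent}, $j|_\Gamma$ is an immersion. It is Lagrangian for $-\omega_B\oplus\omega_B$, since $\psi(\Gamma)\subset\Sigma$. We have $p(x)\neq p(\psi(x))$, so Lemma \ref{lem-linear} gives a chart pair for which $F|_\Gamma$ is a local diffeomorphism at $x$. The fibre of $F$ through $x$ is then transverse to $\Gamma$, and it contains a gate.

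\medskip
\noindent\emph{Step 2. The function $g$ does not take both signs on an orbit segment disjoint from $Y$.}

Suppose that it does so on a compact segment $J$. The same then holds on all nearby segments. The critical points of $g$ with non-zero Hessian lie in countably many $C^1$ hypersurfaces, namely regular zero sets of first partial derivatives in charts. By Sard's theorem, almost every orbit is transverse to these hypersurfaces. So we may assume that $J$ is an embedded arc that misses $E\cup\psi^{-1}(E)$ and contains only countably many such critical points.

There is a point or a compact interval $I\subset J$ on which $g=0$, such that $g$ takes both signs on every neighbourhood of $I$ in $J$. For instance, if $J$ starts at a point where $g>0$, take $I=[t_0,t_1]$ with
\begin{equation}\label{eq-interval}
t_1=\inf\{t:g(t)<0\},\qquad t_0=\sup\{t<t_1:g(t)>0\}.
\end{equation}
By Step 1, $dg=0$ on $I$. So $j$ is constant on $I$, with a value $(y,y')$ such that $y\neq y'$. At each point of $I$, the image of $dj$ is the graph of a linear symplectic isomorphism $T_yB\to T_{y'}B$.

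We claim that this isomorphism does not depend on the point of $I$. If $I$ is an interval, the Hessian of $g$ vanishes on a dense subset of $I$, and hence on $I$. Let $\tilde g$ be the dilation invariant extension of $g$. Along $\Sigma$ we have $d(H\circ\psi)=d\tilde g+\zeta\,dH$, where the function $\zeta$ is non-zero near $I$. The map $p\circ\psi$ is constant along the flow of $H\circ\psi$. Therefore
\[
d(p\circ\psi)(X_H)=-\zeta^{-1}\,d(p\circ\psi)(X_{\tilde g}).
\]
The right-hand side vanishes on $I$ together with its first derivatives. In flow box coordinates $(t,z)$ this says that $\partial_t\partial_z(p\circ\psi)=0$ on $I$, which is the claim.

By Lemma \ref{lem-linear}, there is a chart pair for which $F$ is a submersion along $I$. Choose a neighbourhood $\mathcal N\cong(-1,1)\times(\text{ball})$ of $I$, disjoint from $Y$, on which $F$ is the second projection. Let $\mathcal N_\pm$ be the union of those fibres in $\mathcal N$ which contain a point with $\pm g>0$. These sets are open, and they are disjoint because there is no gate. On each remaining fibre $g=0$, and so $dg=0$ by Step 1. By \eqref{eq-tangent}, such a fibre is an integral curve of $X_H$.

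Take a segment $J'\subset J\cap\mathcal N$ on which $g$ takes both signs. Being connected, it meets one of the remaining fibres. By uniqueness of integral curves it lies in that fibre. Then $g=0$ on $J'$, a contradiction.

\medskip
\noindent\emph{Step 3. There is an open set $V$, disjoint from $Y$, with $\{g<0\}\subset V\subset\{g\leq0\}$, such that every $x\in\partial V$ satisfies}
\begin{equation}\label{eq-boundary}
x\in Y\cap\Omega\qquad\text{or}\qquad x,\psi(x)\in\Sigma\setminus\Omega .
\end{equation}

For $x\notin Y$ let $J_x$ be the component of $L_x\setminus Y$ containing $x$. Let $V$, respectively $V_+$, be the set of $x\notin Y$ such that $g$ is negative, respectively positive, somewhere on $J_x$. Both sets are open, and they are disjoint by Step 2. This gives the inclusions.

Let $x\in\partial V$. If $x\in Y$, then \eqref{eq-boundary} holds because $\Omega$ is invariant. Otherwise $g=0$ on $J_x$. By Step 1 and \eqref{eq-tangent}, $\psi(J_x)$ then lies in a single orbit $L'\neq L_x$. An endpoint of $J_x$ would belong to $Y$ and be mapped into $L'$, which is impossible. So $J_x=L_x$ and $\psi(L_x)=L'$. By (i), neither $L_x$ nor $L'$ lies in $\Omega$.

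\medskip
\noindent\emph{Step 4. There is a $C^{2N}$ function $\tau:\Sigma\to\R$ such that the map $\Theta(x)=\phi_H^{\tau(x)}(x)$ agrees with $\psi$ on $Y\cap\overline\Omega$ and}
\begin{equation}\label{eq-same}
\int_{V\cap\Omega}\psi^*\mu=\int_{V\cap\Omega}\Theta^*\mu .
\end{equation}

For $x\in Y\cap\overline\Omega$ define $s(x)\in\R/T\Z$ by $\psi(x)=\phi_H^{s(x)}(x)$. On the cone over a neighbourhood of $L_x$, choose dilation invariant coordinates $(t,a,b)$, with $t\in\R/T\Z$, such that $\lambda=H\cdot(dt+a\cdot db)$. Near $x$ in $\Sigma$ put
\[
\tau_x=t\circ\psi-t,\qquad \hat a=a\circ\psi,\qquad \hat b=b\circ\psi .
\]
At nearby points of $Y$ we have $g=0$, $\hat a=a$, $\hat b=b$ and $\tau_x=s$. At these points the identity $\psi^*\lambda=\lambda+dS$ gives
\[
d\big(S-\tau_x-\hat a\cdot(\hat b-b)\big)=0 .
\]
So the values of $S-s$ are locally critical values of a $C^{2N}$ function on a $(2N-1)$-manifold. By Sard's theorem, $(S-s)(Y\cap\overline\Omega)$ is a compact null subset of $\R/T\Z$. Choose $s_0$ outside it, and lift $s$ to a real function such that $S-s$ takes values in $(s_0,s_0+T)$. Locally this lift is the restriction of a real lift of $\tau_x$. A partition of unity therefore extends it to a function $\tau$ on $\Sigma$.

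Put $u=S-\tau$ and $\mathcal S=u(Y\cap\overline\Omega)$, a compact null subset of $\R$. Let $\chi$ be a smooth function with compact support in $\R\setminus\mathcal S$. By \eqref{eq-boundary}, the form $1_V\,\chi(u)\,du$ vanishes near $\partial V\cap\Omega$, so it is a closed $C^1$ form on $\Omega$. Since $\Omega$ is simply connected, its integral over any orbit $L\subset\Omega$ is zero. Let $\chi$ increase to $1_{\R\setminus\mathcal S}$. As $\mathcal S$ is null, $du|_L=0$ almost everywhere on $L\cap u^{-1}(\mathcal S)$. We obtain $\int_{V\cap L}du=0$.

Finally, $\Theta^*\lambda=\lambda+d\tau$, so $\psi^*\mu-\Theta^*\mu=du\wedge\omega^n$. Integration along the orbits gives \eqref{eq-same}.

\medskip
\noindent\emph{Step 5. There is a measurable function $w$ on $\Sigma$, with $|w|\leq2$ and $w=0$ outside $D_\psi$, such that every smooth $(2N-1)$-form $\beta$ on $\C^N$ satisfies}
\begin{equation}\label{eq-w}
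\int_V\psi^*\beta=\int_{D\cap D_\psi}d\beta+\int_\Sigma w\beta .
\end{equation}

Apply Stokes' theorem to $D_\psi\cap\{H\leq t\}$, for a sequence of regular values $t\uparrow1$ of $H|_{\psi(\Sigma)}$. The orientations are given by Lemma \ref{lem-cross}. Transport the indicator functions of the sets $D_\psi\cap\{H=t\}$ radially to $\Sigma$. A subsequence converges weakly to a function $w_1$ with values in $[0,1]$ that vanishes outside $D_\psi$. In the limit,
\[
\int_{\{g<0\}}\psi^*\beta=\int_{D\cap D_\psi}d\beta-\int_\Sigma w_1\beta .
\]
By Step 1, $\psi(\Sigma)$ is tangent to $\Sigma$ along $Z=\psi(V\cap\{g=0\})$. So the integral of $\psi^*\beta$ over $V\cap\{g=0\}$ equals $\int_\Sigma w_2\beta$, where $w_2=\pm1$ on $Z$ compares the two orientations and $w_2=0$ elsewhere. Put $w=w_2-w_1$.

\medskip
\noindent\emph{Step 6. Conclusion.}

Let $\nu$ be a smooth top form on $\Sigma$ with compact support in $\Omega$ and integral zero. Since $\Omega$ is connected, $\nu$ has a primitive with compact support in $\Omega$. Hence $\nu$ is a finite sum of terms $df_0\wedge\dots\wedge df_{2n}$ with all $f_i\in C_c^\infty(\Omega)$. Extend each $f_i$ by zero to $\Sigma$ and then smoothly to $\C^N$. This extends $\nu$ to an exact form $\hat\nu$ on $\C^N$. By \eqref{eq-boundary}, $f_i\circ\psi=f_i\circ\Theta$ on $\partial V$. So \eqref{eq-w} and Lemma \ref{lem-stokes} give
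\[
\int_\Sigma w\nu=\int_V\psi^*\hat\nu=\int_V\Theta^*\nu=\int_\Sigma m\nu .
\]
Here $m(z)\in\Z$ is the signed number of preimages of $z$ under $\Theta|_V$; it is defined almost everywhere and is integrable. It follows that $w-m$ is almost everywhere equal to a constant $k$ on $\Omega$. By (i), the open set $\Omega\setminus D_\psi$ is non-empty, and $w=0$ there. Thus $k\in\Z$.

The map $\Theta$ preserves each orbit, so \eqref{eq-same} yields
\[
\int_\Omega w\mu=\int_{V\cap\Omega}\Theta^*\mu+k\vol(\Omega)=\int_{V\cap\Omega}\psi^*\mu+k\vol(\Omega).
\]
Now take $\beta=\mu$ in \eqref{eq-w}. By (ii),
\[
\Big|\int_{D\cap D_\psi}\omega^N+k\vol(\Omega)\Big|
=\Big|\int_{V\setminus\Omega}\psi^*\mu-\int_{\Sigma\setminus\Omega}w\mu\Big|\leq(C_0+2)\delta .
\]
If $k\geq0$, this contradicts the first inequality in (iii). If $k\leq-1$, it contradicts the second.
\end{proof}

\subsection{Disjoint disc pairs for a compact family}

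\begin{lemma}\label{lem-avoid}
Suppose that $\psi$ has a gate in a given chart pair. Let $\mathcal W\subset B$ be a finite union of compact smooth $n$-discs. Then $\psi$ is served by a disc pair in this chart pair whose discs miss $\mathcal W$.
\end{lemma}

\begin{proof}
There is a gate $c_u\subset F^{-1}(u)$ for every $u$ in an open subset of $\R^{2n}$. The sets $\Sigma\cap p^{-1}(\mathcal W)$ and $\Sigma\cap\psi^{-1}(\Sigma\cap p^{-1}(\mathcal W))$ have Hausdorff dimension at most $n+1<2n$. So for almost every $u$ the arc $c_u$ misses both. By Sard's theorem we may also assume that $c_u$ is transverse to the hypersurface $\{g=0,\ dg\neq0\}$.

Choose $I\subset c_u$ as in \eqref{eq-interval}. If $I$ is an interval, transversality forces $dg=0$ on $I$. Then \eqref{eq-tangent} shows that $I$ is tangent to $X_H$ and that $j$ is constant on $I$. In all cases, $j(I)$ is a single point $(y,y')$ with $y,y'\notin\mathcal W$. Take a small disc pair centred at $y$ and $y'$. A subarc of $c_u$ close to $I$, with ends of opposite signs, shows that this pair serves $\psi$.
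\end{proof}

\begin{lemma}\label{lem-select}
Let $\cK$ be a $C^{2N}$-compact set of symplectic embeddings of a fixed compact neighbourhood of $\Sigma$, each of which has a gate. For every $m$ there is a disjoint family of disc pairs such that each $\psi\in\cK$ is served by at least $m$ of them.
\end{lemma}

\begin{proof}
Cover $\cK$ by finitely many compact sets $\cK_i$, such that all maps in $\cK_i$ have gates in one chart pair. List each $\cK_i$ $m$ times, and go through the list in order. Let $\mathcal W$ be the union of the discs chosen so far. By Lemma \ref{lem-avoid} and the openness of serving, the next set $\cK_i$ is a finite union of compact sets, each served by one disc pair that lies in its chart pair and misses $\mathcal W$. Perturb these pairs so that their parameters $a_0$ are distinct and their parameters $a_0'$ are distinct. They still serve the same compact sets, and their discs are now pairwise disjoint. Add them to the family.
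\end{proof}

\section{Proofs of the main results}\label{sec-proofs}

\begin{proof}[Proof of Theorem \ref{thm-main}]
By Lemma \ref{lem-cross}, there are two cases.

\medskip
\noindent\emph{Maps preserving $\Sigma_H$.}
If $v$ has a unique largest coordinate, then the model $Q_v\circ h^{-1}$ has a unique closed orbit of least period, and this orbit is non-degenerate. The same holds for all nearby $H$. So, for $H$ in an open dense subset of $\cA$, there is a unique closed orbit of least period. A map $\psi$ with $\psi(\Sigma_H)=\Sigma_H$ permutes the closed characteristics and preserves their actions. It therefore preserves this orbit, and every point of the orbit is a leaf-wise intersection.

\medskip
\noindent\emph{Crossing maps: reduction to compact families.}
Consider the shells $A=\{|G-1|\leq1/l\}$, where $l\geq2$ is an integer and $G$ runs through a countable dense subset of $\cH$. Every neighbourhood of any $\Sigma_H$ contains such a shell with $\Sigma_H\subset\Int A$.

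Bounded subsets of $C^{2N+1}(A,\C^N)$ have compact closure in $C^{2N}(A,\C^N)$, and the symplectic embeddings form a locally closed subset of the latter space. So there are countably many compact sets $\cK$ of $C^{2N}$ symplectic embeddings of $A$, such that each smooth symplectic embedding lies in sets $\cK$ of arbitrarily small diameter.

Let $\mathcal V(\cK)$ be the open set of those $H\in\cA$ for which $\Sigma_H\subset\Int A$ and all $\psi\in\cK$ cross $\Sigma_H$. Let $\mathcal U(\cK,m)$ be the interior of the set of $H\in\mathcal V(\cK)$ for which each $\psi\in\cK$ has at least $m$ leaf-wise intersections. It suffices to show that $\mathcal U(\cK,m)$ is dense in $\mathcal V(\cK)$. Indeed, the countably many sets $\mathcal V(\cK)\setminus\mathcal U(\cK,m)$ are then nowhere dense. If $H$ lies in none of them and $\psi$ crosses $\Sigma_H$, we choose $\cK\ni\psi|_A$ so small that $H\in\mathcal V(\cK)$, and let $m\to\infty$.

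\medskip
\noindent\emph{Choice of a periodic model.}
Let $H_*\in\mathcal V(\cK)$. By compactness of $\cK$ and the definition of crossing, there are a neighbourhood of $H_*$, finitely many non-empty open cones $O_i$, and constants $c_0,C_0>0$ with the following properties. For all $H$ in the neighbourhood and all $\psi\in\cK$:
\begin{itemize}
\item $H\circ\psi\neq1$ on one of the sets $\Sigma_H\cap O_i$, and one of these sets misses $D_\psi$;
\item $|\psi^*\mu/\mu|\leq C_0$ on $\Sigma_H$;
\item $c_0<\int_{D_H\cap D_\psi}\omega^N<\vol(\Sigma_H)-c_0$.
\end{itemize}
Apply Lemma \ref{lem-spread}, with $\delta=c_0/(C_0+3)$, to a periodic model near $H_*$. By Proposition \ref{prop-gate}, we obtain a periodic model $H$, as close to $H_*$ as we wish, for which every $\psi\in\cK$ has a gate. Choose disc pairs by Lemma \ref{lem-select}.

\medskip
\noindent\emph{The perturbation.}
Suppose that a disc pair serves $\psi$ through a gate $c$. Then $c$ is an arc of transverse solutions of $G_0\circ j=0$. For small $\eta$ there is a nearby arc $c_\eta$ of transverse solutions of $G_\eta\circ j=0$, and $g$ has opposite signs at its ends. By compactness, one value of $\eta$ provides $m$ such arcs for every $\psi\in\cK$. These arcs are pairwise disjoint, since they project under $p$ into disjoint neighbourhoods of different discs.

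Take $\sigma$ and $H_k$ from Lemma \ref{lem-force}. Along $c_\eta$ we have $\bar\sigma(p(x))=p(\psi(x))$, and $j$ is transverse to the graph of $\bar\sigma$. Hence $c_\eta$ lifts to a compact arc in $\Sph\times\R$ of solutions $(z,t)$ of
\begin{equation}\label{eq-limit}
[\sigma\phi_H^t(z)]=[\psi(z_H)],\qquad\text{where }z_H=z/\sqrt{H(z)}\in\Sigma_H .
\end{equation}
These solutions are transverse, because varying $t$ accounts for the orbit direction.

Let $k$ be large and let $K\in\cA$ be sufficiently close to $H_k$. By Lemma \ref{lem-force}, the equation
\begin{equation}\label{eq-actual}
[\phi_K^{kT+t}(z)]=[\psi(z_K)]
\end{equation}
is a $C^1$-small perturbation of \eqref{eq-limit} near this arc. So it has a nearby arc of solutions, and $K(\psi(z_K))-1$ has opposite signs at the ends of that arc. At some point in between, $\psi(z_K)\in\Sigma_K$. Then \eqref{eq-actual} reads
\[
\psi(z_K)=\phi_K^{kT+t}(z_K),
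\]
so $z_K$ is a leaf-wise intersection of $\psi$ on $\Sigma_K$. The $m$ disjoint arcs give $m$ distinct points.

The required smallness of the perturbation is locally uniform in $\psi$, and hence uniform on $\cK$. Therefore $H_k\in\mathcal U(\cK,m)$ for all large $k$. Since $H_k\to H$, this proves density.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-chords}]
Identify each $\Sigma_H$ with $\Sph$. The pairs $(\iota,\iota')$ of smooth Legendrian embeddings of the closed $n$-disc are covered by countably many compact sets $\cK$ of pairs of $C^2$ Legendrian embeddings. Fix $\cK$ and $m$. It suffices to find, arbitrarily close to a given periodic model $H$, a non-empty open set of $K\in\cA$ for which each pair in $\cK$ is joined by $m$ chords with distinct initial points.

For a pair in $\cK$, the maps $p\iota$ and $p\iota'$ are Lagrangian immersions wherever they are defined. So there are small closed balls $\Delta,\Delta'$ in the $n$-disc and a chart pair such that $p\iota(\Delta)\subset U$, $p\iota'(\Delta')\subset U'$, and $a\circ p\iota$ and $a'\circ p\iota'$ are local diffeomorphisms on these balls. The same data work for nearby pairs. Cover $\cK$ by finitely many compact sets, each with fixed data. For a fixed metric on $B$, all the connected sets $p\iota(\Int\Delta)$ and $p\iota'(\Int\Delta')$ then have diameter greater than some $d>0$.

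Say that a disc pair in the chosen chart pair serves $(\iota,\iota')$ if $\Int W$ meets $p\iota(\Int\Delta)$ and $\Int W'$ meets $p\iota'(\Int\Delta')$. These intersections are transverse, so the condition is open. A connected set of diameter greater than $d$ is not contained in a finite disjoint union of compact discs of diameter less than $d$. This fact replaces Lemma \ref{lem-avoid}. The proof of Lemma \ref{lem-select}, using only discs of diameter less than $d$, now gives a disjoint family of disc pairs, at least $m$ of which serve each element of $\cK$.

For small $\eta$, uniformly on $\cK$, we get $m$ transverse solutions $(u,u')$ of the equations $G_\eta(p\iota(u),p\iota'(u'))=0$, with distinct points $\iota(u)$. With $\sigma$ and $H_k$ from Lemma \ref{lem-force}, they lift to transverse solutions $(u,u',t)$ of
\[
[\sigma\phi_H^t(\iota(u))]=\iota'(u').
\]
For large $k$ and all $K$ near $H_k$, these persist as solutions of
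\[
[\phi_K^{kT+t}(\iota(u))]=\iota'(u')
\]
with $kT+t>0$, again uniformly on $\cK$. They are the required chords.
\end{proof}

\end{document}
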